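# Stable classification of Lefschetz fibrations over the disc

Claude

*Autonomous unpublished manuscript*

## Abstract

We classify allowable achiral Lefschetz fibrations over the disc up to Hopf stabilization. A complete invariant is the associated four-dimensional 2-handlebody with its spin$^c$ structure, up to 2-equivalence. Once the numbers of negative singular points agree, one negative stabilization on each side suffices, and this is optimal. As a consequence, the move $T$ in the equivalence theorem of Apostolakis, Piergallini and Zuddas is needed at most once.

## 1. Introduction

A Lefschetz fibration $f:W\to B^2$, with singular points of either sign, determines a 2-handlebody decomposition $H_f$ of $W$. By a theorem of Harer [15], every connected oriented four-dimensional 2-handlebody arises in this way up to *2-equivalence*, that is, up to handle isotopies, slides, and creation or cancellation of pairs of handles of index at most 2.

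Apostolakis, Piergallini and Zuddas [2, Theorem A] proved that two allowable fibrations give 2-equivalent handlebodies exactly when they are related by fibred equivalence, Hopf stabilizations (the move $S$) and a second move $T$. A third move $U$ removes the allowability hypothesis. They also showed that $T$ can change the Euler class, while $S$ cannot. This leaves open when stabilizations alone suffice.

In dimension three, Giroux and Goodman [12] proved that two open books have a common stabilization exactly when their plane fields are homologous; see also [20]. Their theorem does not apply to fibrations, since an open book does not determine a factorization of its monodromy. The closest four-dimensional result we know is due to Breen, Honda and Huang [3]: positive fibrations with homotopic Weinstein structures are related by positive stabilizations and Hurwitz moves. Its hypothesis is symplectic, and it excludes negative singular points.

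We answer the question in topological terms. A fibration $f$ induces a spin$^c$ structure $\mathfrak s_f$ on $W$ (Section 2), and spin$^c$ structures are carried along by 2-equivalences. Let $q(f)$ be the number of negative singular points. Our main result is the following.

**THEOREM A.** *Let $f$ and $f'$ be allowable Lefschetz fibrations over $B^2$, with $k=q(f)-q(f')\ge0$. The following are equivalent.*

1. *$(H_f,\mathfrak s_f)$ and $(H_{f'},\mathfrak s_{f'})$ are 2-equivalent.*
2. *$f$ and $f'$ are related by fibred equivalence and $S$ moves.*
3. *After stabilizing $f$ negatively once and $f'$ negatively $k+1$ times, in any way, the two fibrations have a common positive stabilization.*

*Moreover, some pairs with $k=0$ satisfy (1) and have no common positive stabilization.*

If $H^2(W)$ has no 2-torsion, then $\mathfrak s_f$ is determined by the Euler class. If $H^2(W)=0$, the move $T$ is never needed.

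Theorem A follows from a classification up to positive stabilization. A *dipole* is a pair of consecutive vanishing cycles of opposite signs, disjoint and not homologous, such that some proper arc meets each of them once and misses all the other vanishing cycles. We call an allowable fibration *flexible* if it has a dipole.

**THEOREM B.** *Two flexible fibrations have a common positive stabilization if and only if they have the same $q$ and 2-equivalent spin$^c$ handlebodies. Every connected spin$^c$ 2-handlebody occurs, with every $q\ge1$.*

In terms of the moves of [2], we obtain the following.

**THEOREM C.** *Let $f$ and $f'$ be Lefschetz fibrations over $B^2$ with 2-equivalent handlebodies.*

*(a) If they are allowable, they are related by fibred equivalence, $S$ moves and at most one $T$ move.*

*(b) In any case, they are related by fibred equivalence and the moves $S$ and $U$.*

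Here is an outline of the proof, which does not use [2, Theorem A]. We present an attaching link by arcs lying in different fibres, and turn it into a fibration by stabilizing along each arc. Two presentations of one link differ by moves that positive stabilizations realize, and by certain zigzags. In the presence of a dipole, adding a zigzag is an invertible operation. This attaches a well defined class of fibrations to each spin$^c$ Kirby diagram, and we then check invariance under handle moves.

Several ideas are borrowed. Placing links in fibres by stabilization goes back to [15, 1, 9]. Arc presentations are those of Cromwell and Dynnikov [4, 7], used for general open books by Hayden [17]. Comparing links after adding zigzags, and absorbing these in an overtwisted disc, is the strategy of [10, 6, 5] for Legendrian links. Theorem B is modelled on Eliashberg's theorem [8], but contact geometry enters our proofs only in the last assertion of Theorem A.

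Section 2 fixes conventions. Sections 3 and 4 treat arc presentations and their isotopies, Section 5 zigzags and dipoles, and Section 6 handle moves. The theorems are proved in Section 7.

## 2. Lefschetz fibrations and spin$^c$ structures

Except in Theorem C(b), fibres are compact connected oriented surfaces with non-empty boundary. We refer to [14, 2] for the standard facts below, and write $\tau_c$ for the right-handed Dehn twist along $c$.

A fibration with fibre $F$ is described by its *word* $(c_1^{\varepsilon_1},\dots,c_m^{\varepsilon_m})$ of signed vanishing cycles. It is *allowable* if none of them is null-homologous. Fibred equivalence is generated by orientation preserving diffeomorphisms of $F$ and the Hurwitz moves
$$(d,\,c^\varepsilon)\longleftrightarrow(c^\varepsilon,\,\tau_c^\varepsilon(d)),\tag{1}$$
in which $d$ keeps its sign. It includes cyclic permutation of the word.

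The handlebody $H_f$ consists of $X=F\times B^2$ and 2-handles along the $c_i$. These lie at increasing heights in $F\times\mathbb R\subset F\times S^1$ and have framing $-\varepsilon_i$ relative to the fibre. Move (1) slides $d$ over $c$ once for each intersection point.

A curve is *alone* on a band of $F$ if it runs once over the band and no other curve runs over it. A *stabilization* attaches a band and inserts anywhere in the word a signed cycle that is alone on it. We write $f\sim f'$ for the equivalence relation generated by fibred equivalence and positive stabilization.

**LEMMA 1.** *If $f\sim f'$, then $f$ and $f'$ have a common positive stabilization.*

*Proof.* The new cycle of a stabilization can be moved to the end of the word, where Hurwitz moves among the old cycles do not affect it. So two positive stabilizations of one fibration have words $(w,s_1)$ and $(w,s_2)$, with disjoint bands. The word $(w,s_1,s_2)$ is a positive stabilization of both, and the lemma follows by induction. □

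Away from the singular points, $TW\cong\ker df\oplus f^*TB^2$ is a sum of oriented plane bundles, so it has a complex structure. The associated spin$^c$ structure extends uniquely over $W$. This is $\mathfrak s_f$, and its Chern class is the Euler class of [2].

Fix a trivialization of $TF$. It gives rotation numbers of immersed curves in $F$, and a framing of $X$. Let $W$ be obtained from $X$ by attaching 2-handles along an oriented framed link $L\subset F\times\mathbb R$. Since $H^2(X)=0$, any spin$^c$ structure $\mathfrak s$ on $W$ can be identified over $X$ with that of the framing. It then has a relative Chern class $r\in H^2(W,X)$, that is, an integer $r(K)$ for each component $K$. We record the framing of $K$ by an integer $n(K)$, normalized so that the blackboard framing of a diagram $D$ on $F$ is its writhe $\operatorname{wr}D$.

We use four facts.

* **(R1)** The vector $r$ determines $\mathfrak s$, and two vectors give the same structure exactly when they differ by twice a coboundary. Indeed, the relative structures form an affine space over the free group $H^2(W,X)$.
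* **(R2)** For $(H_f,\mathfrak s_f)$ we have $r(c_i)=\operatorname{rot}c_i$, with a suitable convention for orienting the cores [2, Proposition 12 and its proof].
* **(R3)** The vectors that occur are those with $r(K)+n(K)\equiv\operatorname{rot}D+\operatorname{wr}D+1\pmod 2$ for all $K$. Indeed, $r$ is an arbitrary lift of the relative class $w_2$. The value of this class on $K$ is $\operatorname{rot}D+n(K)-\operatorname{wr}D$ plus a constant, which (R2) determines.
* **(R4)** A slide replacing $K$ with $K\pm K'$ replaces $r(K)$ with $r(K)\pm r(K')$. Cancelling a component that is alone on a band leaves the other entries unchanged.

Changing the trivialization changes $r$ and the rotation numbers by the same amounts, so nothing below depends on it. By (R2) and (R4), fibred equivalence and stabilizations of either sign preserve the 2-equivalence class of $(H_f,\mathfrak s_f)$.

## 3. Arc presentations

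A *presentation* on $F$ is a finite sequence $w$ of *letters*. Each letter is a properly embedded arc or a homologically non-trivial simple closed curve. Each end point of an arc must be an end point of exactly two arcs, and is called a *vertex*.

Place the $j$-th letter at height $j$, and join the two arcs at each vertex by a vertical segment. This gives a link $L(w)\subset F\times\mathbb R$. Its components are labelled and oriented, and each component $K$ carries a sign $\varepsilon_K$. A vertex is *ascending* or *descending* according to the orientation of its segment. At a point of $\partial F$, left and right refer to an observer looking into $F$.

At each vertex, move the end of the lower arc slightly to the left of that of the upper arc, and join the two ends by a small arc along $\partial F$. This gives a diagram of $L(w)$ on $F$. If the component $K$ has diagram $D$, with $u$ ascending and $d$ descending vertices, we put
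$$n(K)=\operatorname{wr}D-u-d-\varepsilon_K,\qquad r(K)=\operatorname{rot}D-u+d.\tag{2}$$
These numbers satisfy (R3).

We also associate to $w$ an allowable fibration $f(w)$. For each arc $\alpha$, attach a band $b_\alpha$ to $F$ at its two displaced ends, and let $s_\alpha$ be the union of $\alpha$ and the core of $b_\alpha$. The cores of the bands and the small arcs form disjoint closed curves $\hat K$, one for each component $K$ made of arcs. The word of $f(w)$ is obtained from $w$ by replacing each $\alpha$ with the positive cycle $s_\alpha$, keeping the closed letters, and appending the cycles $\hat K$ with signs $\varepsilon_K$.

A *finger* of a letter is an embedded arc joining an interior point of the letter to a point of $\partial F$ that is not a vertex, and otherwise disjoint from the letter and from $\partial F$. It is a *left* or *right* finger according to the side of the oriented letter that it leaves. We consider five moves and their inverses.

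* **M1.** Isotope the letters, keeping distinct vertices distinct, or interchange two consecutive disjoint letters.
* **M2 (subdivision).** Push an arc along a finger until it breaks into two arcs with a new common vertex. Substitute these for it, in either order. The inverse move is a *merging*.
* **M3.** Move an arc across a closed letter by rule (1).
* **M4.** If the first letter is an arc, move it to the end.
* **M5 (opening).** Push a closed letter along a left and a right finger. Substitute the two resulting arcs, in the order that makes the vertex of the left finger ascending.

A subdivision is *good* if the finger is left and the vertex ascending, or the finger is right and the vertex descending. Equivalently, as seen from the new vertex, the lower arc is to the right of the upper one. Any other subdivision is a *zigzag*, of type $+$ (left and descending) or type $-$ (right and ascending). Both vertices of an opening are good. Openings always exist, since a homologically non-trivial curve meets some proper arc exactly once.

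A good vertex adds a positive curl to the diagram. This changes the rotation number by $+1$ if the vertex is ascending and by $-1$ otherwise. A zigzag adds no curl. Hence M1, M5 and good subdivisions preserve $n$ and $r$, while a zigzag of type $\pm$ changes $(n,r)$ by $(-1,\pm1)$. Like (1), move M3 acts on $L(w)$, $n$ and $r$ by handle slides.

**LEMMA 2.** *Good subdivisions and the moves M1, M3, M4 and M5 preserve $f(w)$ up to $\sim$.*

*Proof.* This is immediate for M1 and M3.

Let a good subdivision of $\alpha$ at $v$ produce the lower arc $\alpha_0$ and the upper arc $\alpha_1$. The bands $b_{\alpha_0}$ and $b_{\alpha_1}$, with a strip of $F$ containing the small arc at $v$, form a single band that we identify with $b_\alpha$. The new fibre is then the old one with an extra band, joining $F$ near $v$ to the side of $b_\alpha$. Only $s_{\alpha_0}$ and $s_{\alpha_1}$ run over the extra band. Since the subdivision is good, they cross exactly once, and $\tau_{s_{\alpha_1}}(s_{\alpha_0})=s_\alpha$. So (1) turns $(s_{\alpha_0},s_{\alpha_1})$ into $(s_{\alpha_1},s_\alpha)$. Now $s_{\alpha_1}$ is alone on the extra band, and we destabilize.

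For the other moves we use the following observation. Suppose two curves $s$ and $d$ run together along an arc and are otherwise disjoint. If $d$ branches off to the left of $s$ at both ends of the arc, looking away from it, then $\tau_s^{-1}(d)$ is obtained from $d$ by replacing the common arc with the rest of $s$. If $d$ branches off to the right at both ends, the same holds for $\tau_s(d)$. At a foot of $b_\alpha$, the curve $\hat K$ branches off to the left of $s_\alpha$ if $\alpha$ is the upper arc there, and to the right otherwise.

Suppose the last letter is an arc $\alpha$ of $K$. Then (1) turns $(s_\alpha,\hat K)$ into $(K_\alpha,s_\alpha)$, where $K_\alpha$ is $\hat K$ with the core of $b_\alpha$ replaced by $\alpha$. We can then destabilize $s_\alpha$. If instead $\alpha$ is the first letter, we bring $\hat K$ to the front by a cyclic permutation, turn $(\hat K,s_\alpha)$ into $(s_\alpha,K_\alpha)$, and destabilize. The two results differ by a cyclic permutation and interchanges of disjoint cycles. This proves M4.

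Finally, let $c$ be opened into $(\alpha_0,\alpha_1)$. The curve $\hat K$ commutes with all cycles except $s_{\alpha_0}$ and $s_{\alpha_1}$, so we can put it right after them. Passing down through $s_{\alpha_1}$, it becomes the union of $\alpha_1$ and the core of $b_{\alpha_0}$. This curve branches off to the left of $s_{\alpha_0}$ at both feet, because the vertices are good. So it becomes $c$ after passing down through $s_{\alpha_0}$. Two destabilizations conclude the proof. □

**LEMMA 3.** *The attaching link of $f(w)$, with its framings and its vector $r$, is obtained from $L(w)$ and (2) by creating the cancelling pairs $(b_\alpha,s_\alpha)$, sliding over the horizontal curves $s_\alpha$, and isotopy.*

*Proof.* Treat the arcs from the last to the first. For each $\alpha$, attach $b_\alpha$ immediately to the right of both its ends, and insert $s_\alpha$ after it. These two letters cross once. Move M3 takes $\alpha$ across $s_\alpha$, to an arc that goes directly from its vertices to the feet of $b_\alpha$ and runs over that band. By M1, move this arc above all the closed letters.

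In the end the arcs meet only at vertices, and all vertices are good. The lowest arc of a component can be moved up to the lower of its two neighbours and merged with it. Repeating this, and finally reversing M5, turns each component $K$ into the closed letter $\hat K$. □

**LEMMA 4.** *Up to $\sim$, a negative stabilization of an allowable fibration $f$ depends only on the $\sim$-class of $f$.*

*Proof.* Let $s$ be the new negative cycle and $b$ its band. Open $s$ along a left finger followed closely by a right finger, both inside $b$. This gives a short arc $\alpha_1$ across $b$ and a long arc $\alpha_0$. In the associated fibration, $s_{\alpha_0}$ is alone on the part of $b$ to either side of $\alpha_1$. Destabilize it on one side.

What remains is $f$ with a fixed punctured torus attached at one foot of $b$. This torus carries the two cycles $s_{\alpha_1}$ and $\hat K$, and does not depend on $s$ or $f$. We may use either foot, and $b$ may join any two boundary components, so the place of attachment is irrelevant. Attaching this piece commutes with Hurwitz moves and stabilizations. □

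We denote the resulting operation on $\sim$-classes by $S_-$.

## 4. Isotopy of links

In this section all letters are arcs, and $\approx$ is the equivalence generated by M1 and all subdivisions. A *short* arc is a boundary-parallel arc with nearby end points. We need two derived moves.

*Splitting.* A vertex can be replaced with two nearby vertices joined by a short arc, running in either direction and placed anywhere in the word. To do this, subdivide one of the two arcs at the vertex along a short finger, and use M1.

*Passing.* A vertex $v$ can be moved along $\partial F$ past a point $v'$, provided no arc ending at $v'$ lies in the word between the two arcs at $v$. To move it to the right, make a good subdivision of the lower arc that creates a short arc enclosing $v'$. Raise this short arc, and merge it with the upper arc. The merging is also good. Moving to the left is the inverse operation.

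Let $P\subset\operatorname{Int}F$ be finite. A *leg* at $p\in P$ is an embedded arc from $p$ to a point of $\partial F$, its *foot*, that meets $P\cup\partial F$ only at its ends. Two legs are *compatible* if they are disjoint, except possibly for a common initial point at which they have different directions. A *parking* of $P$ consists of compatible legs, one at each point.

An *elementary change* replaces one leg $\ell$ with a leg $\ell'$ at the same point that is compatible with all legs of the parking, including $\ell$. We record it by the arc $\ell\cup\ell'$. A sequence of changes is thus recorded by a sequence of arcs, which may form part of a presentation. If one foot serves for several vertices, these span disjoint ranges of heights. We displace them slightly, and by passing their order is irrelevant.

**LEMMA 5.** *Any two parkings of $P$ are joined by elementary changes. Any two such sequences can be substituted for each other in a presentation, up to $\approx$.*

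*Proof.* The following modifications preserve the $\approx$-class:

* interchanging consecutive changes at different points, when all four legs are compatible (M1);
* replacing $\ell\to\ell'\to\ell''$ with $\ell\to\ell''$, when the three legs are compatible (a merging);
* deleting $\ell\to\ell'\to\ell$ (a merging and an inverse splitting).

We show that they contract any closed sequence, by Hatcher's surgery argument [16]. Suppose $\ell'$ is a leg at the same point as $\ell$, compatible with $\ell$ and with every leg of the sequence that is compatible with $\ell$. Then the modifications allow us to substitute $\ell'$ for $\ell$ throughout, up to moving the initial parking.

Fix a reference parking in general position with respect to the legs of the sequence. If a reference leg meets the interior of one of them, take the intersection point $y$ closest to its foot, say on $\ell$. Let $\ell'$ follow $\ell$ to $y$ and then the reference leg to $\partial F$, pushed slightly off both. Then $\ell'$ can be substituted for $\ell$, and it has fewer intersections with the reference parking.

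After finitely many steps, all legs are compatible with the reference legs. Substituting the reference legs makes the sequence constant. The same process joins any parking to the reference one. □

**PROPOSITION 6.** *Every link in $F\times\mathbb R$ is isotopic to some $L(w)$. If $L(w)$ and $L(w')$ are isotopic as labelled oriented links, then $w\approx w'$.*

*Proof.* Let $L\subset\operatorname{Int}F\times\mathbb R$ be such that the height is a Morse function with distinct critical values. A parking of one level of $L$ extends to nearby levels, by dragging the legs with their feet fixed. At a critical point we take the leg transverse to $L$. On the side where $L$ has two points we use two parallel copies of this leg, and we join their feet by a short arc at the critical level.

We can therefore cut $\mathbb R$ at regular levels into finitely many slabs, each with a continuously varying parking. At each interface, join the two parkings by elementary changes. Read from the bottom up, the short arcs and the arcs of the changes form a presentation $w(L)$. Pulling $L$ to the boundary along the legs is an isotopy to its link.

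The $\approx$-class of $w(L)$ is independent of the choices. Given two sets of choices, use Lemma 5 and compactness to refine them so that:

* the slabs coincide, and each contains at most one critical point;
* in each slab, the two parkings are joined by a sequence of changes that persists through the slab.

By Lemma 5 at the interfaces, it suffices to move each of these changes from one end of its slab to the other. This is an instance of M1 unless the change $\ell\to\ell'$ occurs at the critical point. In that case we must compare a short arc at the foot of $\ell$ with a chain consisting of two copies of $\ell\cup\ell'$ and a short arc at the foot of $\ell'$. These three arcs are consecutive letters and chords of a disc, so two mergings suffice.

A generic isotopy of $L$ has finitely many exceptional times, at which two critical points have equal height or there is a birth-death point. Slabs and parkings chosen at any given time persist for nearby times. The presentations before and after differ at most by the interchange of two disjoint short arcs, or by two splittings of a vertex, arising from three parallel copies of a leg. So the class of $w(L)$ is an isotopy invariant.

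Finally, given $w$, push $L(w)$ slightly inside and tilt its arcs to make it generic. Park the points of the vertical segments along short legs. Park a point travelling along an arc $\alpha$ along the part of $\alpha$ already travelled, until one elementary change, recorded by $\alpha$, gives it a short leg again. The resulting presentation is $w$ up to splittings. □

The construction is local in the height. If in some slab $L$ already consists of horizontal letters and vertical segments in $\partial F\times\mathbb R$, we may keep those letters.

## 5. Zigzags and dipoles

**LEMMA 7.** *Up to M1 and good subdivisions, all zigzags of the same type on a component $K$ give the same result.*

*Proof.* Reversing the orientation of $K$ exchanges the types, so we consider type $+$.

Let an arc from $A$ to $B$ have disjoint left fingers, ending in order at $P$ and $P'$. In a disc neighbourhood of the arc and the fingers, consider the chords $AP'$, $P'P$ and $PB$, at consecutive decreasing heights. The mergings at $P'$ and at $P$ are both good. They give the zigzags at $P$ and at $P'$ respectively. Any left finger is disjoint from a short one near either end, so all zigzags on one arc agree.

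Now let $v$ be a vertex with incoming arc $\alpha$ and outgoing arc $\alpha'$. A zigzag at the end of $\alpha$ splits $v$ by a short arc that runs to the left and lies just below $\alpha$. A zigzag at the start of $\alpha'$ does the same just above $\alpha'$. If $v$ is descending, these differ by M1.

If $v$ is ascending, insert at $v$ two successive short arcs $\sigma_1,\sigma_2$ running to the left, with heights $\alpha<\sigma_1>\sigma_2<\alpha'$. Placing them just above and below $\alpha$, and merging $\alpha$ with $\sigma_1$, gives the first zigzag. Placing them just above and below $\alpha'$, and merging $\sigma_2$ with $\alpha'$, gives the second. Both mergings are good. □

We write $Z_K^\pm$ for adding a zigzag of type $\pm$ to $K$.

Consider a dipole $c_+,c_-$, with its arc $e$. Cutting the fibre along $e$ gives a connected surface $F$, and the fibre is $F\cup\beta$ for a band $\beta$ with cocore $e$. The band sum of $c_+$ and $c_-$ along $e$ is a curve $\gamma\subset F$. It is homologically non-trivial, because $c_+$ and $c_-$ are not homologous.

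The curve $\gamma$ is joined to the feet $x,x'$ of $\beta$ by two disjoint fingers on the same side. Each of $c_\pm$ consists of the core of $\beta$, the two fingers, and one of the two arcs into which they divide $\gamma$. We orient $\gamma$ so that the fingers are on its left. We call $x$ the foot from which $c_+$, coming out of $\beta$, turns left along $\gamma$.

Conversely, any homologically non-trivial curve in a surface $F$, with two such fingers, defines a dipole. Fix these data. For a presentation $w$ on $F$ whose vertices avoid $x$ and $x'$, put
$$\bar f(w)=f(w,c_+,c_-),$$
a flexible fibration. Vertices can be moved across $x$ and $x'$ by passing, which uses only good moves.

**LEMMA 8.** *Let $\alpha$ be an arc of a component $K$ that meets $\gamma$ exactly once. Define $w^\#$ in either of the following situations.*

*(a) $\alpha$ is the last letter, has an end $v$ immediately to the right of $x$, and runs from $v$ to $\gamma$ along the finger. Replace it with $\tau_\gamma^{-1}(\alpha)$.*

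*(b) $\alpha$ is the first letter, has an end $v$ immediately to the left of $x'$, and runs from $v$ to $\gamma$ along the finger. Replace it with $\tau_\gamma(\alpha)$.*

*Then $\bar f(w)\sim\bar f(Zw^\#)$. Here $Z=Z_K^+$ if $\alpha$ is oriented away from $v$ in (a) or towards $v$ in (b), and $Z=Z_K^-$ otherwise.*

*Proof.* (a) Subdivide the other arc at $v$, creating a short arc from a point $v'$ just to the left of $x$ to $v$. Put the short arc below the subdivided arc, which makes the subdivision good. In $F\cup\beta$ this short arc is the cocore $e$.

Move $e$ to the beginning of the word by M1, then to the end by M4, and then down through $c_-$ and $c_+$ by M3. It becomes
$$e'=\tau_{c_+}^{-1}\tau_{c_-}(e).$$
Starting from $v'$, this arc follows $c_+$ along the finger at $x$ and along one half of $\gamma$. It then enters $\beta$ through $x'$, turns back at $e$, and follows $c_-$ along the other half of $\gamma$ to $v$. The excursion into $\beta$ retracts. So $e'$ lies in $F$: it goes out along the finger, turns left, runs once around $\gamma$, and returns along the finger to $v$.

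The letters $\alpha,e'$ are now consecutive, and they form a subdivision of $\tau_\gamma^{-1}(\alpha)$ with its end moved to $v'$. As seen from $v$, the lower arc $\alpha$ is to the left of $e'$, so this is a zigzag. It is descending exactly when $\alpha$ is oriented away from $v$. Lemma 2 now gives (a).

(b) Reverse both the orientation of the fibre and the order of the letters. This preserves rule (1) and good subdivisions. It exchanges $x$ with $x'$, and ascending with descending vertices. The argument for (a) then proves (b). □

Let $\mathcal P$ be the set of presentations on $F$ made of arcs, modulo M1, good subdivisions, and the relations $w\equiv Zw^\#$ of Lemma 8. A closed letter is regarded as an abbreviation for one of its openings.

By Lemmas 2 and 8, the $\sim$-class of $\bar f(w)$ depends only on $[w]\in\mathcal P$. By Lemma 7, a zigzag can always be placed on an arc not involved in a given relation. So the $Z_K^\pm$ are commuting operators on the classes with a given set of components.

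**PROPOSITION 9.** *Each operator $Z_K^\pm$ is bijective.*

*Proof.* By reversing $K$, it suffices to treat $Z=Z_K^+$. Call a vertex of $K$ *usable* if it is ascending and lies in the component of $F-\gamma$ on the right of $\gamma$. This component meets $\partial F$, because $\gamma$ is homologically non-trivial.

Usable vertices can be created on any arc by two good subdivisions. A short right finger produces a short arc running to the right, and from this a left finger can be sent to any point of $\partial F$. So we may assume that there are as many as we need.

Let $v$ be usable. Split it by a good short arc placed at the end of the word; this arc runs to the right. Make a good subdivision of the short arc along a left finger that crosses $\gamma$ once and then follows the finger of $\gamma$ to $x$. The last letter now satisfies Lemma 8(a), and is oriented away from the new vertex. Applying $\#$ gives a presentation $u$ with $Zu\equiv w$. We call it a *top lift* of $w$ at $v$.

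Likewise, split $v$ by a good short arc at the beginning of the word, which also runs to the right, and send a finger to $x'$. Lemma 8(b) gives a *bottom lift* $u$, again with $Zu\equiv w$.

Let $u$ be a top lift and $u'$ a bottom lift, at different vertices. They use opposite ends of the word and different feet of $\beta$, so both constructions can be performed at once. The result $u''$ is a bottom lift of $u$ and a top lift of $u'$. Hence
$$u\equiv Zu''\equiv u'.$$
Using three usable vertices, it follows that all lifts of $w$ are equivalent.

Suppose $w_1$ and $w_2$ differ by one generating relation. Create a usable vertex on an arc not involved in it. Take a bottom lift there if the relation is that of Lemma 8(a), and a top lift otherwise. The two lifts differ by the same relation.

Thus lifting defines a map $Y$ on classes, with $ZY=\mathrm{id}$. It commutes with $Z$, as the zigzag can be placed elsewhere. So $Y$ is the inverse of $Z$. □

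## 6. Handle moves

A *decorated link* $\mathcal L$ consists of a surface $F$, a curve $\gamma$ with fingers as above, and an oriented link $L\subset F\times\mathbb R$. Each component carries a sign, a framing $n$ and an integer $r$, subject to (R3).

It describes a spin$^c$ handlebody $H(\mathcal L)$. This has a 2-handle for each component of $L$, and one more along $\gamma$. The last lies above $L$, and has the framing of the fibre and
$$r(\gamma)=\operatorname{rot}\gamma+1.\tag{3}$$

A presentation $w$ defines a decorated link $\mathcal L(w)$ by (2). The spin$^c$ handlebody of $\bar f(w)$ is 2-equivalent to $H(\mathcal L(w))$. This follows from Lemma 3, since sliding $c_+$ over $c_-$ and cancelling $c_-$ with $\beta$ leaves $\gamma$ with the framing of the fibre. Its value of $r$ is $\operatorname{rot}c_++\operatorname{rot}c_-=\operatorname{rot}\gamma+1$.

Given $\mathcal L$, choose a presentation $w$ of $L$. By (R3), there are unique integers $a_K^\pm$ such that
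$$n(K)=n_w(K)-a_K^+-a_K^-,\qquad r(K)=r_w(K)+a_K^+-a_K^-,$$
where $n_w$ and $r_w$ are given by (2). Using Proposition 9, define the $\sim$-class
$$\rho(\mathcal L)=\bar f\Big(\prod_K(Z_K^+)^{a_K^+}(Z_K^-)^{a_K^-}[w]\Big).$$

By Proposition 6, any other presentation of $L$ differs from $w$ by good moves and by adding or removing zigzags, and the exponents compensate for the zigzags. So $\rho(\mathcal L)$ depends only on the isotopy class of $\mathcal L$. Also, $\rho(\mathcal L(w))$ is the class of $\bar f(w)$.

The class in parentheses is represented by a presentation obtained from $w$ by zigzags and top lifts. We call this *correcting* $w$. On each component, the corrections can be made starting from any one arc.

**PROPOSITION 10.** *All slides below are along bands in $F\times\mathbb R$.*

*(a) Let $K$ be alone on a band $b$ of $F$ that is disjoint from $\gamma$ and its fingers. Let $\mathcal L'$ be obtained by erasing $K$ and $b$. Then $\rho(\mathcal L)=\rho(\mathcal L')$ if $K$ is positive, and $\rho(\mathcal L)=S_-\rho(\mathcal L')$ if $K$ is negative.*

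*(b) Sliding a component over $\gamma$ preserves $\rho$. If $w_1$ is a corrected presentation for $\mathcal L$, then $\mathcal L(w_1)$ is obtained from $\mathcal L$ by such slides and isotopy.*

*(c) Sliding one component over another preserves $\rho$.*

*Proof.* (a) Choose a presentation in which one arc $\alpha$ of $K$ runs once over $b$ and all other arcs lie in $F-b$. For this, take all legs in $F-b$. Make the corrections in $F-b$, obtaining $w_1$.

In $\bar f(w_1)$ the cycle $s_\alpha$ is alone on $b$, so we remove it. Then $\hat K$ is alone on $b_\alpha$, and we remove it by a destabilization of sign $\varepsilon_K$. The remaining cycles coming from arcs of $K$ are then alone on their bands. Removing them leaves the fibration of a corrected presentation for $\mathcal L'$. Now apply Lemma 4.

(b) Shrink the band of the slide, dragging a piece of $K$ along it. We can arrange that this piece is horizontal, is the highest part of $L$, and crosses under $\gamma$ at the finger to $x$. Rotating the piece about the vertical absorbs any twisting of the band. Extend it to an arc $\alpha$ as in Lemma 8(a), and complete $\alpha$ to a presentation $w$. With the appropriate rotation, the slide replaces $\alpha$ with $\tau_\gamma^{-1}(\alpha)$.

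By (1), the slide would produce the blackboard framing if $\gamma$ had framing $+1$ relative to the fibre. So it actually produces one less. It also changes $r(K)$ by $\pm(\operatorname{rot}\gamma+1)$, with the plus sign when $\alpha$ is oriented away from $x$. These are exactly the changes from $\mathcal L(w)$ to $\mathcal L(Zw^\#)$.

Hence the decorated links before and after the slide have the same exponents, relative to $w$ and $Zw^\#$ respectively. Since $[w]=[Zw^\#]$, they have the same $\rho$. The same computation applies to each top lift, and gives the second assertion.

(c) First suppose that we slide over a *horizontal* component. By this we mean a homologically non-trivial curve $c$ in one fibre, with the values (2) of $n$ and $r$.

As in (b), arrange that the slide is move M3, for a proper arc $\alpha$ that lies just below $c$ and crosses it once. Every component of $F-(c\cup\alpha)$ meets $\partial F$, so the strands crossing this slab can be pushed to the boundary. We obtain a presentation in which $\alpha,c$ are consecutive letters. The exponents are the same before and after the slide, and they vanish on $c$. So the corrections can be made away from $\alpha$ and $c$. The corrected presentations differ by M3, and Lemma 2 applies.

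In general, (b) and Lemma 3 transform $\mathcal L$ into a decorated link whose components are all horizontal. The steps are slides over $\gamma$, creations of positive horizontal cancelling curves $s_\alpha$, slides over these, and isotopies.

Slides over $\gamma$ and the $s_\alpha$ are isotopies in the manifold obtained by attaching those handles. So we can carry the band of the given slide along with them. Perform the slide on the horizontal link, and then reverse the preceding steps. This realizes the given slide by moves already known to preserve $\rho$. □

**PROPOSITION 11.** *To each connected spin$^c$ 2-handlebody $(H,\mathfrak s)$ one can associate a $\sim$-class $\Phi(H,\mathfrak s)$, depending only on its 2-equivalence class, such that*
$$\rho(\mathcal L)=S_-^{\,k}\,\Phi(H(\mathcal L))$$
*for every decorated link $\mathcal L$ with $k$ negative components.*

*Proof.* *Step 1: signs.* Let $K$ be negative. Create a band $b$ with a small positive loop $J$ alone on it, and slide $K$ over $J$. Then slide $J$ over the new $K$ inside $b$, so that $J$ leaves the band. Now $K$ is alone on $b$, and we erase it. What remains of $J$ is a copy of the original $K$, with the same framing and, up to orientation, the same $r$.

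By Proposition 10, $\rho(\mathcal L)$ is therefore $S_-$ applied to the value for the same link with $K$ made positive. From now on all components are positive.

*Step 2: standard form.* Let $b$ be a band of $F$ away from $\gamma$ and its fingers. Let $b'$ be a new band attached to $F-b$, and $J$ a decorated knot running once over each of $b$ and $b'$. Create the pair $(b',J)$, slide all other strands off $b$ over $J$, and cancel $J$ with $b$. This *band replacement* preserves $\rho$ and the 2-equivalence class of $H(\mathcal L)$.

The surface $F$ is obtained by attaching bands to an annular neighbourhood of $\gamma$ and its fingers. Replacing these bands one at a time, we can arrange that $F=G\natural A$. Here $A$ is an annulus with core $\gamma$, and the fingers end on the boundary component of $A$ not used in the sum.

Sliding over $\gamma$ all strands that run through $A$, we get $L\subset G\times\mathbb R$. Then $\gamma$ cancels the 1-handle of $A$, leaving the handlebody defined by $L$ on $X=G\times B^2$. We call such a decorated link *standard*. The surface $G$ is understood to have a marked boundary interval where $A$ is attached.

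*Step 3: coboundaries and isotopy in $\partial X$.* Let $b$ be a band of $G$. Create a parallel band $b'$, with $J$ the obvious loop over both, and slide all other strands from $b$ to $b'$. Now $J$ is alone on $b$. By Proposition 10(a), we may alter $J$ without affecting $\rho$. Afterwards we slide the strands back and cancel $J$ with $b'$.

If we increase $r(J)$ by 2, the net effect is to change $r$ by twice the coboundary of the 1-handle $b$. By (R1), $\rho$ thus depends on $r$ only through $\mathfrak s$.

If instead we make $J$ clasp a strand of $L$, the net effect is to band sum that strand with a circle surrounding all the strands over $b$. The complement of $G\times\mathbb R$ in $\partial X$ is a neighbourhood of a spine of another fibre, and this band sum is exactly what happens when a strand crosses an edge of that spine. So $\rho$ is invariant under isotopy of $L$ in $\partial X$.

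*Step 4: the product structure.* Say that an orientation preserving diffeomorphism $\psi:G\times B^2\to G'\times B^2$ *preserves $\rho$* if $(L,\mathfrak s)$ and $(\psi(L),\psi_*\mathfrak s)$ always have the same value of $\rho$. This depends only on the isotopy class of $\psi$ on the boundary. Indeed, Step 3 applies, and a diffeomorphism supported in $X$ fixes every spin$^c$ structure because $H^2(X,\partial X)=0$.

The two cancellations of $J$ in a band replacement define a diffeomorphism that preserves $\rho$. Any two surfaces $G,G'$ with the same first Betti number $g$ are joined by band replacements.

Now take $b'$ parallel to $b$, so that $G'=G$. By varying $J$, we realize every automorphism of $\pi_1(G)$ that replaces the generator $b$ with $u\,b^{\pm1}v$, where $u,v$ are words in the other generators. These generate the automorphism group. Changing the framing of $J$ by one composes the diffeomorphism with the twist about the belt sphere of $b$.

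By Laudenbach's theorem [19], the orientation preserving mapping class group of $\#_g\,S^1\times S^2$ maps onto the outer automorphism group of its fundamental group, with kernel generated by the twists about the $g$ belt spheres. Hence every $\psi$ preserves $\rho$.

*Step 5: conclusion.* Given $(H,\mathfrak s)$, identify the union of its 0- and 1-handles with some $G\times B^2$. Let $\Phi(H,\mathfrak s)$ be the value of $\rho$ on the resulting standard link, with all signs positive. By Steps 3 and 4 this is well defined, and is unaffected by isotopies and by moves among the 0- and 1-handles.

It is invariant under 2-handle slides by Proposition 10(c). For a cancelling pair of indices 1 and 2, first slide the other 2-handles off the 1-handle. Then choose the product structure so that this 1-handle is a band, and apply Proposition 10(a). The stated formula follows from Steps 1 and 2. □

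## 7. The main theorems

*Proof of Theorem B.* The conditions are necessary by Section 2. A flexible fibration $f$ has a word $(w,c_+,c_-)$, with $w$ made of closed letters on $F$. So Proposition 11 gives
$$[f]=\rho(\mathcal L(w))=S_-^{\,q(f)-1}\,\Phi(H_f,\mathfrak s_f).$$
The right side depends only on the stated invariants, and Lemma 1 provides the common positive stabilization.

For existence, describe $(H,\mathfrak s)$ by a standard decorated link with positive components, and take a corrected presentation $w$. By Proposition 10(b), $\bar f(w)$ is a flexible fibration with the given spin$^c$ handlebody and $q=1$. Negative stabilizations away from the dipole give all larger $q$. □

*Proof of Theorem A.* Clearly (3) implies (2), and (2) implies (1) by Section 2.

Assume (1). One positive and one negative stabilization along disjoint boundary-parallel arcs create a dipole. By Lemma 4, every negative stabilization of an allowable fibration is therefore $\sim$-equivalent to a flexible one. The two fibrations in (3) have the same $q$, so Theorem B and Lemma 1 give (3).

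For the last assertion, let $f$ have annular fibre and word $(c^+,c^-)$, where $c$ is the core. Its boundary open book has trivial monodromy, so it supports the tight contact structure on $S^1\times S^2$. By Theorem B, there is a flexible $f'$ with the same spin$^c$ handlebody and with $q(f')=q(f)=1$.

The monodromy of $f'$ moves the arc $e$ of the dipole as $\tau_{c_+}\tau_{c_-}^{-1}$ does. By the mirror image of the computation in Lemma 8(a), the image of $e$ runs around $\gamma$ and lies on one side of $e$. It is not isotopic to $e$, so it veers to the left at one end. An open book supporting a tight structure is right-veering [18, Theorem 1.1]. Hence the boundary of $f'$ is overtwisted.

Positive stabilization preserves the supported contact structure [11]. So $f$ and $f'$ have no common positive stabilization. □

*Proof of Theorem C.* (a) Use a 2-equivalence to regard $\mathfrak s_{f'}$ as $\mathfrak s_f+\delta$, with $\delta\in H^2(W)$. Take a standard decorated link for $(H_f,\mathfrak s_f)$, and a corrected presentation $w$ on $G\natural A$.

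Let $m_K$ be the algebraic number of times $K$ runs through $A$. Taking a top lift and adding the corresponding zigzag changes $m_K$ by $\pm1$, and changes $\mathcal L(w)$ only by a slide over $\gamma$. So we may prescribe the $m_K$ arbitrarily.

Write $K^*$ and $\gamma^*$ for the cochains dual to the 2-handles. The coboundary of the 1-handle of $A$ is $\gamma^*+\sum m_KK^*$, and the $K^*$ generate $H^2(W)$. We can thus arrange that $-\gamma^*$ represents $\delta$.

The move $T$ of [2, Section 7] applies to the dipole of $\bar f(w)$. It transfers $\beta$ and the fingers to the other side of $\gamma$, and leaves all other cycles unchanged. If we keep the orientation of $\gamma$, its only effect on the spin$^c$ handlebody is to change (3) into $r(\gamma)=\operatorname{rot}\gamma-1$. So the result represents $(H_f,\mathfrak s_f+\delta)$. By Theorem A, $S$ moves relate $f$ to $\bar f(w)$, and the result of the $T$ move to $f'$.

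(b) The move $U$ makes two holes in a disc of the fibre that misses the vanishing cycles, and adds cycles of opposite signs around them. It preserves the 2-equivalence class, and such moves make any fibration allowable [2, Section 7]. By Theorem A, it remains to change $\mathfrak s_f$ by an arbitrary class, for allowable $f$.

Open all the vanishing cycles of $f$, and pass to the fibration of the resulting presentation. In the band of the upper arc of a component $K$, the curve $\hat K$ crosses the only other cycle there once. So $\hat K$ is adjacent to each side of that band somewhere. Perform a $U$ move in a disc separated from one side only by $\hat K$.

This creates a dipole whose curve $\gamma$ surrounds the disc, with $r(\gamma)=2$ by (3). Slide $\hat K$ over $\gamma$, and cancel $\gamma$ with the hole. We recover the previous handlebody with $r(\hat K)$ changed by $\pm2$, the sign depending on the side. The cochains dual to the $\hat K$ generate $H^2(W)$, so enough such discs produce any spin$^c$ structure. □

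## 8. Final remarks

Allowability cannot be dropped from Theorem A. Fibred equivalence and $S$ moves preserve the number of null-homologous vanishing cycles, while every connected spin$^c$ handlebody is represented by an allowable fibration.

We have not decided whether 2-equivalence can be replaced by diffeomorphism. By Theorem A, this is now a question about handlebodies alone. Gompf [13] showed that certain 2-handlebodies realizing the Akbulut–Kirby presentations are diffeomorphic to $B^4$. A positive answer would therefore make those presentations stably Andrews–Curtis trivial.

The proof of Theorem A shows that every flexible fibration has overtwisted boundary. We do not know the converse.

**PROBLEM 12.** *Is every allowable fibration with overtwisted boundary $\sim$-equivalent to a flexible one?*

Finally, our results are stated up to fibred equivalence, as are those of [2]. The proof follows the diffeomorphisms involved only through their action on spin$^c$ structures.

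**PROBLEM 13.** *For two fibrations on the same manifold, does Theorem B hold with isotopy in place of fibred equivalence, when the 2-equivalence induces a diffeomorphism isotopic to the identity?*
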